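\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\reg}{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Holomorphic charts and the convergence of a K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sesum's theorem: a K\"ahler-Ricci flow with bounded
Ricci curvature on a Fano manifold subconverges to a solution of the flow,
smoothly outside a closed set of codimension at least four. A regular point of
one time slice has a holomorphic chart of definite size, this chart serves at
all times, and one application of the maximum principle controls the metric in
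it. Pseudolocality is not needed. We also give a short proof, with no curvature
assumption, that every smooth local limit of the flow is a soliton.
\end{abstract}

\section{Introduction}

Let $(M,J)$ be a Fano manifold of complex dimension $n$, and let
$\omega=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k$ be a K\"ahler form in
$2\pi c_1(M)$, with Ricci tensor
$R_{j\bar k}=-\partial_j\partial_{\bar k}\log\det g$. By a theorem of Cao
\cite{cao}, the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t g_{j\bar k}=g_{j\bar k}-R_{j\bar k}
\end{equation}
that starts at $\omega$ exists for all $t\ge0$ and stays in the class
$2\pi c_1(M)$. We are interested in its limits as $t\to\infty$.

Section 3 contains a new proof of the main theorem of Sesum \cite{sesum}, which
we state with the meaning of the convergence written out.

\begin{theorem}\label{main}
Suppose that $|\ric|\le K$ along the flow (\ref{flow}), and let
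$t_i\to\infty$. After passing to a subsequence, the flows $g_i(t)=g(t_i+t)$
converge in the following sense.
\begin{enumerate}
\item There is a compact space $Y$ with mutually bi-Lipschitz metrics $d_t$,
$t\in\mathbb R$, such that $(M,g_i(t))\to(Y,d_t)$ in the Gromov-Hausdorff
sense for every $t$.
\item The spaces $(Y,d_t)$ all have the same singular set $S$. It is closed,
of Hausdorff dimension at most $2n-4$.
\item The set $\reg=Y\setminus S$ carries a complex structure $\bar J$ and a
smooth K\"ahler solution $\bar g(t)$, $t\in\mathbb R$, of (\ref{flow}), whose
distance function agrees locally with $d_t$. There are embeddings
$\phi_i:U_i\to M$ of open sets exhausting $\reg$, independent of $t$ and
asymptotic to the Gromov-Hausdorff approximations, such that
$\phi_i^*g_i(t)\to\bar g(t)$ and $\phi_i^*J\to\bar J$ smoothly on compact
subsets of $\reg\times\mathbb R$.
\end{enumerate}
\end{theorem}

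As in \cite{sesum}, we start from Perelman's diameter bound and the
Cheeger-Colding-Tian theorem. These give the dimension bound and $C^{1,\alpha}$
convergence at any one time. The problem is to obtain smooth convergence on a
set that does not depend on time. Sesum does this by carrying almost Euclidean
volume ratios across short time intervals, applying Perelman's pseudolocality
theorem \cite{perelman} on each interval, and iterating. Pseudolocality is also
used in the later treatments \cite{sesum2,tz}. One could substitute the local
integral estimates and Moser iteration of Kotschwar, Munteanu and Wang
\cite{kmw}. Chen and Wang \cite{cw2} and Bamler \cite{bamler} removed the Ricci
bound altogether, by much longer arguments.

Our proof rests on the fact that the complex structure does not move. A
holomorphic chart chosen at time $0$ is holomorphic at every time, and the
Ricci bound keeps the metric in it uniformly equivalent to the Euclidean
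metric on any bounded time interval. In holomorphic coordinates this
equivalence already implies smoothness, however large its constant is. So
nothing has to remain almost Euclidean, and all times, positive and negative,
are treated at once. We need no pseudolocality, blow-up, integral curvature
estimate or induction over time steps.

The two lemmas that carry this out are classical in substance, and we prove
both. Lemma \ref{chart} constructs charts by H\"ormander's method, as in Tian
and Yau \cite{ty}; see \cite{ls} for a much stronger result. Lemma
\ref{calabi} is Calabi's third order estimate \cite{calabi}, computed as in
Phong, Sesum and Sturm \cite{pss} and localized as in Sherman and Weinkove
\cite{sw}. Metric bounds in holomorphic coordinates are also used by Jian,
Song and Tian \cite[Section 8]{jst} to recognize regular points of blow-up
limits. What we contribute is the observation that these two elementary steps
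replace the whole parabolic part of the proof of Theorem \ref{main}.

Section 4, which is not needed for Theorem \ref{main}, identifies the limit.

\begin{theorem}\label{soliton}
Let $g(t)$ solve (\ref{flow}) on $M$, with no curvature assumption, and let
$t_i\to\infty$. Let $N$ be a $2n$-manifold, $I$ an interval of positive length,
and $\phi_i$ embeddings into $M$ of open sets exhausting $N$. If
$\phi_i^*g(t_i+t)\to\bar g(t)$ and $\phi_i^*J\to\bar J$ smoothly on compact
subsets of $N\times I$, then $\bar g(t)$ is a gradient K\"ahler-Ricci soliton.
\end{theorem}

In particular the limit in Theorem \ref{main} is a soliton, as Sesum and Tian
showed in \cite{st}. For $n=2$, Sesum \cite{sesum} quotes from Tian that the
flow always subconverges smoothly away from finitely many orbifold points (see
\cite{cw1} for a published proof), and deduces that the limit is a soliton.
Theorem \ref{soliton} gives this deduction without any analysis near the
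singular points. We do not reprove the orbifold compactness itself.

\section{Notation and quoted results}

We write $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$, which is half the
Laplace-Beltrami operator, and $\Box=\partial_t-\Delta$. The $(1,0)$ and
$(0,1)$ parts of the covariant derivative are $\nabla$ and $\bar\nabla$. The
Euclidean metric and complex structure of $\mathbb C^n=\mathbb R^{2n}$ are
$g_E$ and $J_E$, and $B_r$ is the Euclidean ball of radius $r$ about $0$. The
bound $|\ric|\le K$ means $-Kg\le\ric\le Kg$.

\begin{definition}
A K\"ahler metric $g$ is a \emph{gradient K\"ahler-Ricci soliton} if there is a
real function $f$ with $g_{j\bar k}-R_{j\bar k}=\partial_j\partial_{\bar k}f$
and $\nabla\nabla f=0$.
\end{definition}

The Ricci potential $u(t)$ of the flow is determined by
$g_{j\bar k}-R_{j\bar k}=\partial_j\partial_{\bar k}u$ and
$\int_Me^{-u}\omega^n=\int_M\omega^n$.

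\begin{theorem}[Perelman; see \cite{st}]\label{perelman}
The diameter of $(M,g(t))$ and $\sup_M|u(t)|$ are bounded independently of $t$.
\end{theorem}

Only the diameter bound is used in Section 3. The volume is constant along the
flow, so with a Ricci bound the metrics are noncollapsed, by Bishop-Gromov.

We call maps $p_i:(Y,d)\to(M,g_i)$ \emph{approximations} if
$\dist_{g_i}(p_ix,p_iy)\to d(x,y)$ uniformly and $p_i(Y)$ is
$\epsilon_i$-dense with $\epsilon_i\to0$. The \emph{singular set} of a limit
space consists of the points with a non-Euclidean tangent cone. The next
theorem is the compactness theory for a single time slice, and involves no flow.

\begin{theorem}[Gromov, Anderson, Cheeger, Colding, Tian]\label{static}
Let $g_i$ be K\"ahler metrics in $2\pi c_1(M)$ with uniformly bounded Ricci
curvature and diameter. Then a subsequence admits approximations $p_i$ from a
compact metric space $(Y,d)$. For any such $Y$ and $p_i$ the following hold.
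\begin{enumerate}
\item[(a)] The singular set $S$ is closed and has Hausdorff dimension at most
$2n-4$. Put $\reg=Y\setminus S$.
\item[(b)] Given $y\in\reg$ and $\epsilon>0$, there are $r\in(0,\epsilon)$
and, for large $i$, smooth embeddings $\xi_i:B_4\to M$ with $\xi_i(0)=p_i(y)$,
such that $r^{-2}\xi_i^*g_i$ equals $g_E$ at $0$ and is $\epsilon$-close to
$g_E$ in $C^1(B_4)$.
\item[(c)] Suppose that for each $y\in\reg$ there is $\rho>0$ such that every
covariant derivative of $\rem(g_i)$, of order $0,1,2,\dots$, is bounded on
$B_{g_i}(p_i(y),\rho)$ uniformly for large $i$. Then $\reg$ is a smooth
manifold and, along a subsequence, there are smooth embeddings
$\phi_i:U_i\to M$ of open sets exhausting $\reg$ such that
$\sup_{U_i}\dist_{g_i}(\phi_i,p_i)\to0$ and $\phi_i^*g_i$ converges locally
smoothly to a Riemannian metric.
\end{enumerate}
\end{theorem}

For (a) see \cite[Section 7]{cc} and \cite{cct}, or \cite{cn} for the general
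Riemannian case. Part (b) is the $C^{1,\alpha}$ convergence at regular points
\cite{anderson,cc}, after rescaling. Part (c) is the usual local form of the
Cheeger-Gromov theorem; see \cite[Chapter 11]{petersen}.

Apart from interior estimates for linear equations, Section 3 uses only one
more result.

\begin{theorem}[H\"ormander; see \cite{demailly}]\label{hormander}
Let $(X,\omega)$ be a K\"ahler manifold, not necessarily complete, that has a
smooth plurisubharmonic exhaustion function. Let $\psi$ be smooth, with
$\ric(\omega)+\ddb\psi\ge\omega$. For every smooth $\bar\partial$-closed
$(0,1)$-form $\beta$ with $\int_X|\beta|^2e^{-\psi}\omega^n<\infty$ there is a
smooth function $v$ such that
\[
\bar\partial v=\beta,\qquad
\int_X|v|^2e^{-\psi}\omega^n\le\int_X|\beta|^2e^{-\psi}\omega^n .
\]
\end{theorem}

\section{The flow under a uniform Ricci bound}

We first turn the real charts of Theorem \ref{static}(b) into holomorphic ones.

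\begin{lemma}\label{chart}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $(g,J)$ be a
smooth K\"ahler structure on $B_4$ such that $g=g_E$ at $0$,
$\|g-g_E\|_{C^1(B_4)}\le\epsilon$ and $\ric\ge-\epsilon g$. Then there is a
holomorphic embedding $\sigma:(B_{3/2},J_E)\to(B_4,J)$ with $\sigma(0)=0$ and
$\frac12g_E\le\sigma^*g\le2g_E$.
\end{lemma}

\begin{proof}
After an orthogonal change of variables, $J=J_E$ at $0$. The Christoffel
symbols of $g$ are $O(\epsilon)$ and $J$ is parallel, so $J-J_E=O(\epsilon)$
on $B_4$. Let $w=(w^1,\dots,w^n)$ be the standard complex coordinates and let
$\psi=|w|^2$. The $g$-Hessians of $w^k$ and $\psi$ are $O(\epsilon)$ and
$2g+O(\epsilon)$. Thus, with respect to $(g,J)$,
\[
\bar\partial w^k=O(\epsilon),\qquad \Delta w^k=O(\epsilon),\qquad
\ddb\psi=2\omega+O(\epsilon).
\]
For small $\epsilon$, Theorem \ref{hormander} applies on $B_3$ with the weight
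$\psi$ and the exhaustion $-\log(9-\psi)$. It gives functions $v^k$ with
$\bar\partial v^k=\bar\partial w^k$ and $\|v^k\|_{L^2(B_3)}=O(\epsilon)$. The
function $w^k-v^k$ is holomorphic, hence harmonic, so
$\Delta v^k=\Delta w^k=O(\epsilon)$. By the interior estimates
\cite[Theorems 8.17 and 8.32]{gt}, $\|v^k\|_{C^1(B_2)}=O(\epsilon)$.

For small $\epsilon$ the $J$-holomorphic map $z=w-v+v(0)$ therefore fixes $0$
and satisfies $\|dz-\mathrm{id}\|\le\frac14$ on $B_2$. So it embeds $B_2$, and
its image contains $B_{3/2}$. Take $\sigma=z^{-1}$.
\end{proof}

In a holomorphic chart, a zero order bound controls the flow.

\begin{lemma}\label{calabi}
Let $g(t)$ be a smooth solution of (\ref{flow}) on
$\overline{B_1}\times[-T-1,T]$ that is K\"ahler for $J_E$ and satisfies
$|\ric|\le K$ and $\Lambda^{-1}g_E\le g(t)\le\Lambda g_E$. Then each space-time
derivative of $g_{j\bar k}$ is bounded on $B_{1/2}\times[-T,T]$ in terms of its
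order and $n,K,\Lambda,T$.
\end{lemma}

\begin{proof}
The positive constants $c,C,C_1$ below depend only on $n,K,\Lambda,T$, and
norms are taken with $g(t)$. Regard
$\Gamma^k_{ij}=g^{k\bar l}\partial_ig_{j\bar l}$ as a tensor, the difference
between the connections of $g(t)$ and $g_E$. Since
$\nabla_{\bar q}\Gamma^k_{ij}=-R_{i\bar qj}{}^k$, the flow equation and the
second Bianchi identity give
\[
\partial_t\Gamma^k_{ij}=-\nabla_iR_j{}^k
=-g^{p\bar q}\nabla_pR_{i\bar qj}{}^k
=g^{p\bar q}\nabla_p\nabla_{\bar q}\Gamma^k_{ij}.
\]
The further terms in $\Box|\Gamma|^2$ come from $\partial_tg$ and from the
traced commutator $g^{p\bar q}[\nabla_p,\nabla_{\bar q}]$. Both involve only
$g$ and $\ric$. Hence
\begin{equation}\label{gamma}
\Box|\Gamma|^2\le-|D\Gamma|^2+C|\Gamma|^2,\qquad\text{where }
|D\Gamma|^2=|\nabla\Gamma|^2+|\bar\nabla\Gamma|^2 .
\end{equation}
Next consider the bounded function $h=\sum_k|dz^k|^2$. The forms $dz^k$ are
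holomorphic, and $\nabla_i(dz^k)_j=-\Gamma^k_{ij}$. The Ricci term in Bochner's
formula cancels the one in $\partial_th$, which leaves
\begin{equation}\label{trace}
\Box h=-\sum_k|\nabla dz^k|^2-h\le-c|\Gamma|^2 .
\end{equation}

Let $\eta=(t+T+1)(1-|z|^2)$, which vanishes on the parabolic boundary. In
holomorphic coordinates $\Delta$ has no first order terms, so $\eta$,
$|\nabla\eta|$ and $|\Box\eta^2|$ are at most $C$. By (\ref{gamma}),
\[
\Box(\eta^2|\Gamma|^2)\le-\eta^2|D\Gamma|^2+C\eta|\Gamma||D\Gamma|+C|\Gamma|^2
\le C_1|\Gamma|^2 .
\]
Together with (\ref{trace}) this gives
$\Box\big(\eta^2|\Gamma|^2+c^{-1}C_1h\big)\le0$. By the maximum principle,
\[
\eta^2|\Gamma|^2\le c^{-1}C_1\sup h\le C .
\]

The rest is linear theory. On $B_{3/4}\times[-T-\frac12,T]$ we have bounded the
first space derivatives of $g$, and $\partial_tg=g-\ric$ is bounded as well. In
coordinates (\ref{flow}) reads
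\[
(\partial_t-g^{p\bar q}\partial_p\partial_{\bar q})\,g_{k\bar l}
=g_{k\bar l}-g^{p\bar q}g^{r\bar s}\,\partial_pg_{k\bar s}\,
\partial_{\bar q}g_{r\bar l}.
\]
For each component this is a uniformly parabolic equation with Lipschitz
coefficients and bounded right side. The interior $L^p$ estimate with $p>2n+2$
bounds the first space derivatives of $g$ in a parabolic H\"older norm. The
right side is then H\"older bounded, and the interior Schauder estimates,
applied to the equation and successively to its derivatives, give all higher
bounds \cite[Chapters IV and VII]{lieberman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=K+1$. Since $-Lg\le\partial_tg\le Lg$,
\begin{equation}\label{equiv}
e^{-L|t-s|}g_i(s)\le g_i(t)\le e^{L|t-s|}g_i(s)\qquad(s,t\ge-t_i).
\end{equation}
We pass to subsequences without changing notation.

\medskip\noindent\emph{Step 1: the metric limit.}
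Theorems \ref{perelman} and \ref{static}, applied to $g_i(0)$, give a limit
$(Y,d_0)$, approximations $p_i$, and a decomposition $Y=\reg\sqcup S$ with $S$
closed and of dimension at most $2n-4$. By (\ref{equiv}), the functions
\[
(x,y,t)\longmapsto\dist_{g_i(t)}(p_ix,p_iy)
\]
are bounded and uniformly Lipschitz on each $Y\times Y\times[-T,T]$, up to an
additive error that tends to $0$. The Arzel\`a-Ascoli argument gives a
subsequence that converges uniformly on all these sets. The limits $d_t$
satisfy $e^{-L|t|}d_0\le d_t\le e^{L|t|}d_0$, so they are metrics. By
(\ref{equiv}) again, $p_i(Y)$ becomes dense for $g_i(t)$. Thus the same maps
$p_i$ are approximations at every time, and part 1 holds.

\medskip\noindent\emph{Step 2: one chart for all times.}
Fix $y\in\reg$. Take $r$ and $\xi_i$ from Theorem \ref{static}(b), with
$\epsilon\le\min(\epsilon(n),1/L)$, so that $r^2K\le\epsilon$. Lemma
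\ref{chart} applies to $(r^{-2}\xi_i^*g_i(0),\xi_i^*J)$. For large $i$ we
obtain holomorphic embeddings $\sigma_i:B_{3/2}\to M$ with
\[
\sigma_i(0)=p_i(y),\qquad \tfrac12r^2g_E\le\sigma_i^*g_i(0)\le2r^2g_E .
\]
In particular $\sigma_i(B_{1/2})$ contains $B_{g_i(0)}(p_i(y),r/3)$.

Now let $T>0$ be arbitrary. By (\ref{equiv}), the flows $\sigma_i^*g_i(t)$
satisfy the hypotheses of Lemma \ref{calabi} with
$\Lambda=2r^{-2}e^{L(T+1)}$ once $i$ is large. Therefore
\begin{equation}\label{bounds}
\sigma_i^*g_i(t)\ \text{ is uniformly positive and bounded in }
C^\infty(B_{1/2}\times[-T,T]).
\end{equation}

\medskip\noindent\emph{Step 3: smooth convergence.}
By (\ref{bounds}) at $t=0$, Theorem \ref{static}(c) applies. It gives
embeddings $\phi_i$, asymptotic to $p_i$, such that $\phi_i^*g_i(0)$ converges
locally smoothly on $\reg$. On a small coordinate neighbourhood $W$ of any
$y\in\reg$, the map $\tau_i=\sigma_i^{-1}\circ\phi_i:W\to B_{1/2}$ is defined
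for large $i$. It is a local isometry from $\phi_i^*g_i(0)$ to
$\sigma_i^*g_i(0)$, and both metrics are uniformly positive and bounded in
$C^\infty$. So $d\tau_i$ and its inverse are bounded. The transformation law
for Christoffel symbols expresses $\partial^2\tau_i$ in terms of
$\partial\tau_i$ and the symbols of the two metrics, so by induction all
derivatives of $\tau_i$ are bounded. Hence
\[
\phi_i^*g_i(t)=\tau_i^*\sigma_i^*g_i(t)\qquad\text{and}\qquad
\phi_i^*J=\tau_i^*J_E
\]
are bounded in $C^\infty(W\times[-T,T])$ for every $T$, and the metrics are
uniformly positive. A diagonal subsequence converges smoothly on compact
subsets of $\reg\times\mathbb R$ to a pair $(\bar g(t),\bar J)$. The K\"ahler
condition and equation (\ref{flow}) pass to the limit.

Fix $t$, and let $\rho$ be so small that $B_{\bar g(t)}(y,4\rho)$ is relatively
compact in $\reg$. Two points of $\phi_i(B_{\bar g(t)}(y,\rho))$ are at
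$g_i(t)$-distance at most $(2+o(1))\rho$, while a curve from one of them that
leaves $\phi_i(B_{\bar g(t)}(y,4\rho))$ has length at least $(3-o(1))\rho$. So
minimizing geodesics between them stay in the latter set. In the limit, $d_t$
equals the distance of $\bar g(t)$ on $B_{\bar g(t)}(y,\rho)$. This proves
part 3.

\medskip\noindent\emph{Step 4: the singular set does not move.}
Let $S(t)$ be the singular set of $(Y,d_t)$, so that $S(0)=S$. By Step 3,
$(Y,d_t)$ is a smooth Riemannian manifold near each point of $\reg$. Thus
$S(t)\subset S(0)$. Time $0$ plays no special role: Steps 2 and 3 apply equally
to the times $t_i+t$, with the limit $(Y,d_t)$ and the same approximations
$p_i$. Read at time $-t$, they give $S(0)\subset S(t)$. This proves part 2.
\end{proof}

\section{The limit is a soliton}

In this section there is no assumption on the curvature. Let
$d\mu=e^{-u}\omega^n/\int_M\omega^n$, a probability measure, and let
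$a(t)=\int_Mu\,d\mu$. We use the monotonicity of $a$, a known consequence of
Futaki's inequality (see Zhang \cite{zhang}), in place of minimizers of
Perelman's entropy. Futaki's weighted Poincar\'e inequality \cite{futaki}
states that the symmetric form on real functions
\[
Q(f,\chi)=\int_M\mathrm{Re}\,(g^{j\bar k}\partial_jf\,\partial_{\bar k}\chi)\,d\mu
-\int_Mf\chi\,d\mu+\int_Mf\,d\mu\int_M\chi\,d\mu
\]
is positive semidefinite.

\begin{proof}[Proof of Theorem \ref{soliton}]
Differentiating the two conditions that define $u$ gives
\begin{equation}\label{ueq}
\partial_tu=\Delta u+u-a,\qquad \partial_t\,d\mu=(a-u)\,d\mu .
\end{equation}
Put $w=\Delta u-|\nabla u|^2+u-a$. Integration by parts shows that
\[
a'=\int_M\big(|\nabla u|^2-(u-a)^2\big)\,d\mu=Q(u,u),\qquad
\int_M\chi w\,d\mu=-Q(u,\chi).
\]
So $a$ is nondecreasing, and by Theorem \ref{perelman} it has a finite limit
$a_\infty$. The Cauchy-Schwarz inequality for $Q$ gives
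\begin{equation}\label{weak}
\Big|\int_M\chi w\,d\mu\Big|^2\le a'\int_M|\nabla\chi|^2\,d\mu .
\end{equation}

The functions $\phi_i^*u(t_i+t)$ are bounded by Theorem \ref{perelman}, and
$\Delta u=n-R$, where $R=g^{j\bar k}R_{j\bar k}$. Since the metrics converge
smoothly, elliptic estimates bound all space derivatives of these functions on
compact subsets of $N\times I$. By (\ref{ueq}), these derivatives are also
uniformly Lipschitz in $t$ there. A subsequence therefore converges locally
uniformly, with all space derivatives, to a function $\bar u$ that satisfies
\[
\bar g_{j\bar k}-\bar R_{j\bar k}=\partial_j\partial_{\bar k}\bar u,\qquad
\Box\bar u=\bar u-a_\infty .
\]
In particular $\bar u$ is smooth.

Let $\bar w=\Delta\bar u-|\nabla\bar u|^2+\bar u-a_\infty$. Take
$\chi\in C_c^\infty(N\times I)$, transplant it to $M$ by $\phi_i$, and apply
(\ref{weak}) at the times $t_i+t$. The integral of $a'(t_i+t)$ over any bounded
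interval tends to $0$. Hence
$\int_I\int_N\chi\bar w\,e^{-\bar u}\bar\omega^n\,dt=0$ for every $\chi$, that
is, $\bar w\equiv0$. On the other hand, the equations for $\bar u$ and
Bochner's formula give
\[
\Box\Delta\bar u=\Delta\bar u-|\nabla\bar\nabla\bar u|^2,\qquad
\Box|\nabla\bar u|^2=|\nabla\bar u|^2-|\nabla\nabla\bar u|^2
-|\nabla\bar\nabla\bar u|^2 .
\]
Thus $\Box\bar w=\bar w+|\nabla\nabla\bar u|^2$, and so
$\nabla\nabla\bar u=0$.
\end{proof}

\end{document}
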